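\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\tp}{tp}

\title[Monochromatic sumsets and the size of the continuum]{Monochromatic sumsets, chain conditions and the size of the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the statement that every finite coloring of $\R$ is constant on $X+X$ for some infinite $X\subset\R$. It fails if $2^\omega<\aleph_\omega$, and Zhang proved that it holds after adding $\beth_\omega$ Cohen reals. We show that it holds after \emph{every} ccc forcing that makes the continuum at least the $\beth_\omega$ of the ground model. We also show that a large continuum is not enough by itself: over any model of $\mathrm{GCH}$, the continuum can be given any value of uncountable cofinality while the statement fails for $216$ colors. This answers a question of Leader and Russell about the rational vector space of dimension $\aleph_\omega$. Finally, when $2^\omega=\aleph_n$ we find a counterexample with $O(n)$ colors, which is the optimal order of growth.
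\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
For a commutative semigroup $(A,+)$ and $r\in\omega$, we write $A\to^+(\aleph_0)_r$ if every $f:A\to r$ is constant on $X+X=\{a+b:a,b\in X\}$ for some infinite $X\subset A$. Here $a=b$ is allowed. A coloring with no such $X$ is called \emph{bad}.
\end{definition}

Let $\Q(\kappa)$ and $\N(\kappa)$ be the direct sums of $\kappa$ copies of $\Q$ and of $\N=\{0,1,\dots\}$. Thus $\R$ is isomorphic to $\Q(2^\omega)$. The following results are known.
\begin{enumerate}
\item Hindman, Leader and Strauss \cite{HLS} found a bad coloring of $\Q(\aleph_n)$ with $9\cdot 2^{n+4}$ colors. So $\R$ has a bad finite coloring if $2^\omega<\aleph_\omega$.
\item Leader and Russell \cite{LR} proved that $\Q(\beth_\omega)\to^+(\aleph_0)_r$ for all $r\in\omega$.
\item Komj\'ath, Leader, Russell, Shelah, Soukup and Vidny\'anszky \cite{six} obtained, from an $\omega_1$-Erd\H{o}s cardinal, a model in which $\R\to^+(\aleph_0)_r$ for all $r\in\omega$.
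\item Zhang \cite{Zhang} removed the large cardinal by showing that $\mathrm{Add}(\omega,\beth_\omega)$ forces the same conclusion. He also proved $\R\to^+(\aleph_0)_2$ in $\mathrm{ZFC}$.
\end{enumerate}
The two-color theorem now also follows from the solution of Owings's problem by Huang, Lian, Shao, Xiao, Xu and Zhang \cite{Owings}, who proved $\N\to^+(\aleph_0)_2$. For three colors the relation fails for $\N$, by a theorem of Hindman \cite{Hindman}.

The forcing argument of \cite{Zhang} copies conditions along isomorphisms between parts of the Cohen poset, and the only known obstruction to its conclusion is $2^\omega<\aleph_\omega$. This suggests two questions.
\begin{enumerate}
\item Does it matter that the added reals are Cohen reals?
\item Does $2^\omega>\aleph_\omega$ already imply that $\R\to^+(\aleph_0)_r$ for all $r\in\omega$?
\end{enumerate}
Leader and Russell \cite{LR} asked whether, without $\mathrm{GCH}$, one can prove $\Q(\aleph_\omega)\to^+(\aleph_0)_r$ for all $r$. A proof would give a positive answer to the second question. We show that all three questions have negative answers.

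\begin{thm}\label{main}
\begin{enumerate}
\item\label{part1} Let $\theta$ be an uncountable cardinal, and put $\lambda_0=\theta$ and $\lambda_{k+1}=(2^{\lambda_k})^+$. Every $\theta$-cc poset forces $\N(\lambda_r)\to^+(\aleph_0)_r$ for all $r\in\omega$. In particular, every ccc poset that forces $2^\omega\geq(\beth_\omega)^V$ forces $\R\to^+(\aleph_0)_r$ for all $r\in\omega$.
\item\label{part2} If $n\in\omega$ and $2^\omega=\aleph_n$, then $\R\not\to^+(\aleph_0)_{54(n+2)}$.
\item\label{part3} Assume $\mathrm{GCH}$, and let $\kappa$ be a cardinal of uncountable cofinality. There is a cofinality-preserving forcing extension in which $2^\omega=\kappa$ and $\R\not\to^+(\aleph_0)_{216}$.
\end{enumerate}
\end{thm}

Part (\ref{part1}) applies, for example, to measure algebras and to the usual iterations for Martin's Axiom. The three parts together give the following sharp statements.

\begin{cor}\label{cor}
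\begin{enumerate}
\item If $\aleph_\omega$ is a strong limit cardinal, then a ccc extension satisfies $\R\to^+(\aleph_0)_r$ for all $r\in\omega$ if and only if it satisfies $2^\omega>\aleph_\omega$.
\item It is consistent that $2^\omega=\aleph_{\omega+1}$ and that $\Q(\aleph_\omega)$ and $\R$ have bad $216$-colorings, which they continue to have after adding any number $\leq\aleph_{\omega+1}$ of Cohen reals. Hence $\beth_\omega$ cannot be replaced by $\aleph_\omega$, either in Zhang's theorem or in the theorem of Leader and Russell.
\item In a ccc extension of a model of $\mathrm{GCH}$ in which $2^\omega=\aleph_n$, the least number of colors in a bad coloring of $\R$ is greater than $(n-1)/2$ and at most $54(n+2)$.
\end{enumerate}
\end{cor}

\begin{proof}
The first item follows from parts (\ref{part1}) and (\ref{part2}), because $2^\omega\neq\aleph_\omega$. So does the third, because $\mathrm{GCH}$ and $\theta=\aleph_1$ give $\lambda_r=\aleph_{2r+1}$. For the second, apply part (\ref{part3}) with $\kappa=\aleph_{\omega+1}$. A coloring of $\Q(\kappa)$ is bad exactly when the tree of finite injective sequences with monochromatic sumset is well-founded. It therefore stays bad in every extension. Adding at most $\kappa$ Cohen reals keeps $2^\omega=\kappa$.
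\end{proof}

\begin{remark}
We do not claim that the constants are optimal. The least number that can replace $216$ in part (\ref{part3}) is at least $3$, and we do not determine it. In particular, we leave open whether $\R\to^+(\aleph_0)_3$ is a theorem of $\mathrm{ZFC}$.
\end{remark}

\begin{notation}
We regard $z\in\Q(\kappa)$ as a function from $\kappa$ to $\Q$ with finite support $\supp(z)$, and $e_\alpha$ is the $\alpha$-th basis vector. To \emph{thin out} finitely many $\omega$-sequences is to restrict them to a common infinite set of indices and to reindex. For standard facts about forcing see \cite{Jech}.
\end{notation}

\section{The proof of part (\ref{part1})}

The vectors used in this section follow the patterns of Leader and Russell \cite{LR}. The device of replacing the points of a sequence by a single top point is taken from Zhang \cite{Zhang}. What is new is that the chain condition alone produces the top points.

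Fix $r\geq1$, a $\theta$-cc complete Boolean algebra $\mathbb B$, and a name $\dot f$ for a function $f:\N(\lambda_r)\to r$. In the extension, for finite $p\subset\lambda_r$ and $\beta\in\lambda_r\setminus p$, let $\tp(\beta/p)$ be the function
\[
(v,q)\mapsto f(v+qe_\beta)\qquad(v\in\{0,2,4\}^p,\ q\in\{2,4\}).
\]
For each $p$ there are finitely many possible such functions, and they all lie in $V$.

\begin{claim}\label{tops}
There are pairwise disjoint sets $B_k\cup\{a_k\}\subset\lambda_r$ for $k<r$, with $a_k\notin B_k$, such that the following is forced. For every $k<r$ and every finite $p\subset\bigcup_{m<r}(B_m\cup\{a_m\})$ with $a_k\notin p$, there is $b\in B_k\setminus p$ with $\tp(b/p)=\tp(a_k/p)$.
\end{claim}

\begin{proof}
We work in $V$ and find $B_k\cup\{a_k\}\subset\lambda_{k+1}\setminus\lambda_k$, of size $\theta$, by downward recursion on $k$. Let
\[
Q=\lambda_k\cup\bigcup_{k<m<r}(B_m\cup\{a_m\}).
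\]
This set has size $\lambda_k$, and it will contain $B_m\cup\{a_m\}$ for all $m\neq k$. For a large regular $\chi$, take $N\prec H(\chi)$ of size $2^{\lambda_k}$, closed under $\lambda_k$-sequences, with $Q\subset N$ and $\mathbb B,\dot f,\lambda_{k+1},\lambda_r\in N$. Pick $a_k\in\lambda_{k+1}\setminus N$.

We choose $b_\eta\in N\cap\lambda_{k+1}$ for $\eta<\theta$, writing $Q_\eta=Q\cup\{b_\xi:\xi<\eta\}$. For $\beta\in\lambda_{k+1}\setminus Q_\eta$, let $S_\eta(\beta)$ be the set of triples $(\zeta,p,\tau)$ such that $\zeta<\eta$, $p\in[Q_\zeta]^{<\omega}$, $\tau$ is a possible type over $p$, and
\[
\|\tp(\beta/p)=\tau\|\leq\bigvee_{\zeta\leq\xi<\eta}\|\tp(b_\xi/p)=\tau\|.
\]
By the closure of $N$, the objects $Q$, $\langle b_\xi:\xi<\eta\rangle$ and $S_\eta(a_k)$ belong to $N$. By elementarity we can choose $b_\eta\in(N\cap\lambda_{k+1})\setminus Q_\eta$ with $S_\eta(b_\eta)=S_\eta(a_k)$. Let $B_k=\{b_\eta:\eta<\theta\}$.

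Given a finite $p\subset Q\cup B_k$ and a possible type $\tau$, fix $\zeta<\theta$ with $p\subset Q_\zeta$. There is $\eta\in(\zeta,\theta)$ with $(\zeta,p,\tau)\in S_\eta(b_\eta)$. Otherwise the differences
\[
\|\tp(b_\eta/p)=\tau\|-\bigvee_{\zeta\leq\xi<\eta}\|\tp(b_\xi/p)=\tau\|\qquad(\zeta<\eta<\theta)
\]
would form an antichain of size $\theta$. Hence $(\zeta,p,\tau)\in S_\eta(a_k)$. So it is forced that if $\tp(a_k/p)=\tau$, then $\tp(b/p)=\tau$ for some $b\in B_k\setminus p$.
\end{proof}

\begin{proof}[Proof of part (\ref{part1})]
Work in the extension. By Claim \ref{tops}, choose distinct $\alpha^k_i\in B_k$, in the lexicographic order of $(i,k)\in\omega\times r$, so that $\alpha^k_i$ has the same type as $a_k$ over the earlier $\alpha$'s together with $\{a_m:m\neq k\}$. This gives the following rule for vectors with coefficients in $\{0,2,4\}$ that are supported on the $\alpha$'s and the $a$'s.
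\begin{itemize}
\item[$(*)$] If $\alpha^k_i$ is the latest $\alpha$ in the support and $a_k$ is not in the support, then replacing $\alpha^k_i$ by $a_k$ does not change the color.
\end{itemize}
For $l\leq r$ and $i_0<\dots<i_{l-1}$, put
\[
z_l(i_0,\dots,i_{l-1})=2\sum_{k<l}\bigl(e_{\alpha^k_{i_k}}+e_{a_k}\bigr)+4\sum_{l\leq k<r}e_{a_k}.
\]
By Ramsey's theorem we may thin out so that $f$ has a constant value $\sigma_l$ on the vectors $z_l(i_0,\dots,i_{l-1})$, for each $l\leq r$. Choose $l'<l\leq r$ with $\sigma_{l'}=\sigma_l$. For $n\in\omega$ let
\[
x_n=\sum_{k<l'}\bigl(e_{\alpha^k_k}+e_{a_k}\bigr)+2\sum_{l'\leq k<l}e_{\alpha^k_{k+n(l-l')}}+2\sum_{l\leq k<r}e_{a_k}.
\]
Let $m\leq n$. In $x_m+x_n$, apply $(*)$ to $\alpha^k_{k+n(l-l')}$ for $k=l-1,l-2,\dots,l'$ in turn. The result is a vector of the form $z_{l'}$ if $m=n$, and of the form $z_l$ if $m<n$. So $f$ is constant on $X+X$ for $X=\{x_n:n\in\omega\}$.

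For the last assertion take $\theta=\aleph_1$. Then $\lambda_r<\beth_\omega$ in $V$, so $\N(\lambda_r)$ embeds in $\R$ in the extension.
\end{proof}

\section{The proof of part (\ref{part2})}

Both negative results come from one construction, which turns a countable coloring of finite sets into a bad finite coloring.

\begin{definition}\label{grid}
Let $G:[\kappa]^{<\omega}\to\omega$ and $1\leq d<\omega$. A \emph{$d$-grid for $G$} is a family $\langle\beta^t_i:t<d,\ i<\omega\rangle$ of pairwise distinct elements of $\kappa$ with the following properties.
\begin{itemize}
\item[(G1)] For all $t<d$ and $i<\omega$, the set $\{G(\{\beta^t_i,\beta^t_j\}):j<\omega\}$ is finite.
\item[(G2)] For each nonempty $u\subset d$ there is $g_u\in\omega$ such that $G(\{\beta^t_{\varepsilon(t)}:t\in u\})=g_u$ for every $\varepsilon:u\to\omega$ that takes at most two values.
\end{itemize}
\end{definition}

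\begin{lem}\label{coloring}
Suppose that $\omega\leq\kappa\leq2^\omega$ and that some $G:[\kappa]^{<\omega}\to\omega$ has no $d$-grid. Then $\Q(\kappa)\not\to^+(\aleph_0)_{54(d+1)}$.
\end{lem}

\begin{proof}
We define colorings $c_1,\dots,c_5$ of $\Q(\kappa)$ with $3,2,3,3$ and $d+1$ colors respectively. Where a definition does not apply, the color is $0$. The definitions are given as they are needed, and none of them depends on $X$ below. Suppose for a contradiction that $X$ is infinite and all five colorings are constant on $X+X$.

The first three are a streamlined form of the colorings in \cite[Theorem 2.5]{HLS}. Let $\|z\|=\sum_\alpha|z(\alpha)|$, let $\den(z)$ be the least common denominator of the coefficients of $z$, and let $v_p$ be the $p$-adic valuation. Put
\[
c_1(z)=\bigl\lfloor\tfrac32\log_2\|z\|\bigr\rfloor\bmod3,\qquad c_2(z)=v_2(\den(z))\bmod 2.
\]
For each odd prime $p$ fix $\chi_p:\mathbb F_p^\times\to3$ with $\chi_p(2a)\neq\chi_p(a)$ for all $a$. This is possible since doubling is a permutation without fixed points. If $p^k>1$ is the largest power of an odd prime that divides $\den(z)$, and $\alpha$ is least with $v_p(z(\alpha))=-k$, put $c_3(z)=\chi_p(p^kz(\alpha)\bmod p)$.

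\begin{claim}
The functions $\|\cdot\|$ and $\den$ are bounded on $X$.
\end{claim}

\begin{proof}
Fix $x\in X$. If $\|y\|$ is large enough, then $\frac32(\log_2\|2y\|-\log_2\|x+y\|)$ lies strictly between $1$ and $2$, so $c_1(2y)\neq c_1(x+y)$. If $v_2(\den(y))>v_2(\den(x))$, then $v_2(\den(x+y))=v_2(\den(2y))+1$, so $c_2(2y)\neq c_2(x+y)$. Finally, suppose that the largest odd prime power $p^k$ dividing $\den(y)$ exceeds $\den(x)$. Then $y$, $x+y$ and $2y$ determine the same $p^k$ and the same $\alpha$. If the residue for $y$ is $a$, then the residues for $x+y$ and $2y$ are $a$ and $2a$. So $c_3(2y)\neq c_3(x+y)$. None of these three cases can occur for $y\in X$, and the claim follows.
\end{proof}

Thus the members of $X$ have supports of bounded size and coefficients in a fixed finite set. By the $\Delta$-system lemma and the pigeonhole principle, $X$ contains vectors
\[
x_i=w+\sum_{k<m}q_ke_{\alpha^k_i}\qquad(i<\omega),
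\]
where $m\geq1$, each $q_k$ is nonzero, and the $\alpha^k_i$ are pairwise distinct and outside $R=\supp(w)$. We may assume that $\alpha^k_i$ increases with $i$.

Fix, independently of $X$, distinct reals $y_\alpha\in2^\omega$ for $\alpha<\kappa$. Let $\Delta(y,y')$ be the first place where $y$ and $y'$ differ, and let $\Delta(\alpha,\beta)=\Delta(y_\alpha,y_\beta)$. After thinning out we may assume the following:
\begin{itemize}
\item for each $k$, the sequence $\langle y_{\alpha^k_i}:i<\omega\rangle$ converges to some $y^k$;
\item no $y_{\alpha^k_i}$ equals any $y^{k'}$;
\item for each $k$, the numbers $n^k_i=\Delta(y_{\alpha^k_i},y^k)$ strictly increase with $i$.
\end{itemize}
In particular,
\begin{equation}\label{split}
\Delta(\alpha^k_i,\alpha^k_j)=n^k_i\qquad\text{for }i<j.
\end{equation}

The \emph{closest pair} of $z$ is the pair $\{\alpha,\beta\}\subset\supp(z)$ for which $\Delta(\alpha,\beta)$ is largest, ties being broken by a fixed well-ordering of $[\kappa]^2$. For this pair put $c_4(z)=v_2(z(\alpha)z(\beta))\bmod3$.

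\begin{claim}\label{distinct}
The reals $y^k$ $(k<m)$ and $y_\xi$ $(\xi\in R)$ are pairwise distinct.
\end{claim}

\begin{proof}
Otherwise the maximum of $\Delta$ on $\supp(x_j)$ tends to infinity with $j$. On the other hand, $\Delta$ is bounded, independently of $j$, on those pairs from $\supp(x_0+x_j)$ that lie in $R$ or contain some $\alpha^k_0$. So for large $j$ the vectors $x_0+x_j$ and $2x_j$ have the same closest pair, and it contains one or two of the $\alpha^k_j$. The product of the coefficients of $2x_j$ on this pair is then $2$ or $4$ times that of $x_0+x_j$. Hence $c_4(2x_j)\neq c_4(x_0+x_j)$.
\end{proof}

The last coloring makes at most $d$ attempts to recover $2x_j$ from $x_i+x_j$. For $z\in\Q(\kappa)$ and $n<\omega$ let
\[
\Pi_n(z)=\{\{\alpha,\beta\}\in[\supp(z)]^2:\Delta(\alpha,\beta)\geq n\},\qquad R_n(z)=\supp(z)\setminus\bigcup\Pi_n(z).
\]
For a set $\Pi$ of pairs, let $\Pi^-=\{\min a:a\in\Pi\}$ and $\Pi^+=\{\max a:a\in\Pi\}$. Call $n$ \emph{admissible for $z$} if
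\begin{itemize}
\item[(A1)] $\Pi_n(z)$ is nonempty and its members are pairwise disjoint;
\item[(A2)] $G(a)<n$ for all $a\subset R_n(z)$;
\item[(A3)] $\min\{G(a\cup\Pi^-),n\}=\min\{G(a\cup\Pi^+),n\}$ for all $a\subset R_n(z)$ and $\Pi\subset\Pi_n(z)$.
\end{itemize}
The sets $\Pi_n(z)$ decrease as $n$ increases. Let $\mathcal P(z)$ consist of the $d$ smallest members of $\{\Pi_n(z):n\text{ is admissible for }z\}$, or of all its members if there are fewer than $d$. For a nonempty set $\Pi$ of disjoint pairs from $\supp(z)$, obtain $z/\Pi$ from $z$ as follows: for each $\{\alpha<\beta\}\in\Pi$, replace $z(\beta)$ by $z(\alpha)+z(\beta)$ and $z(\alpha)$ by $0$. The support of $z/\Pi$ is smaller than that of $z$. So by recursion on $|\supp(z)|$ we can choose $c_5(z)\in d+1$ with
\[
c_5(z)\neq c_5(z/\Pi)\qquad\text{for all }\Pi\in\mathcal P(z).
\]

Choose $n_0$ so that the reals in Claim \ref{distinct} have distinct restrictions to $n_0$, and $G(a)<n_0$ for all $a\subset R$. Thin out so that $n^k_i\geq n_0$ for all $k$ and $i$, and so that $\min\{G(a\cup\{\alpha^k_i:k\in I\}),n_0\}$ does not depend on $i$, for each $a\subset R$ and $I\subset m$. For $i<j$ write $z_{ij}=x_i+x_j$. Then $n_0$ is admissible for $z_{ij}$, and
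\[
\Pi_{n_0}(z_{ij})=\{\{\alpha^k_i,\alpha^k_j\}:k<m\},\qquad z_{ij}/\Pi_{n_0}(z_{ij})=2x_j.
\]
Since $c_5(z_{ij})=c_5(2x_j)$, we have $\Pi_{n_0}(z_{ij})\notin\mathcal P(z_{ij})$. So there are numbers $n_0<n_1<\dots<n_d$, admissible for $z_{ij}$, and sets $m=I_0\supsetneq I_1\supsetneq\dots\supsetneq I_d\neq\emptyset$ with
\[
\Pi_{n_t}(z_{ij})=\{\{\alpha^k_i,\alpha^k_j\}:k\in I_t\}\qquad(t\leq d).
\]
The numbers $n_1,\dots,n_d$ depend on $(i,j)$. By Ramsey's theorem we may assume that the sets $I_t$ do not. Pick $k_t\in I_t\setminus I_{t+1}$ for $t<d$, pick $k_d\in I_d$, and let $\beta^t_i=\alpha^{k_t}_i$ for $t<d$. By \eqref{split},
\begin{equation}\label{levels}
n^{k_0}_i<n_1\leq n_d\leq n^{k_d}_i.
\end{equation}

We show that, after thinning out, the $\beta^t_i$ form a $d$-grid. For $i<j$, the set $\{\beta^t_i,\beta^t_j:t<d\}$ is contained in $R_{n_d}(z_{ij})$. By (A2) and \eqref{levels}, $G$ is less than $n^{k_d}_i$ on all its subsets. This bound does not depend on $j$, so (G1) holds. Taking $i=0$, we also see that $G(\{\beta^t_j:t\in u\})$ is bounded in $j$ for each nonempty $u\subset d$. Thin out so that it has a constant value $g_u$, and so that $n^{k_0}_i>g_u$ for all $i$ and $u$.

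For (G2), fix $i<j$ and $u$. We prove that $G(\{\beta^t_{\varepsilon(t)}:t\in u\})=g_u$ for $\varepsilon:u\to\{i,j\}$, by induction on the number of times $\varepsilon$ changes value along $u$. Constant $\varepsilon$ have just been handled. Otherwise let $t\in u$ be the least point from which $\varepsilon$ is constant, so that $1\leq t<d$. Obtain $\varepsilon'$ by interchanging the values $i$ and $j$ on $\{s\in u:s\geq t\}$. It has fewer changes than $\varepsilon$, so it gives the value $g_u$. Now $\beta^s_i,\beta^s_j\in R_{n_t}(z_{ij})$ for $s<t$, while $\{\beta^s_i,\beta^s_j\}\in\Pi_{n_t}(z_{ij})$ for $t\leq s<d$. By (A3), the values given by $\varepsilon$ and $\varepsilon'$ are equal or are both at least $n_t$. Since $g_u<n_t$ by \eqref{levels}, they are equal.

So $G$ has a $d$-grid, a contradiction. The product of $c_1,\dots,c_5$ is therefore a bad coloring with $54(d+1)$ colors.
\end{proof}

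\begin{proof}[Proof of part (\ref{part2})]
We use the classical stepping-up argument of Kuratowski \cite{Kuratowski}. Define $G_n:[\omega_n]^{n+1}\to\omega$ by recursion. Let $G_0(\{k\})=k$. Fix injections $h_\delta:\delta\to\omega_n$ for $\delta<\omega_{n+1}$, and let $G_{n+1}(a)=G_n(h_\delta[a\cap\delta])$, where $\delta=\max a$.

There are no $n+1$ disjoint pairs on whose transversals $G_n$ is constant. This is clear for $n=0$. Given $n+2$ such pairs for $G_{n+1}$, let $\delta$ be the largest ordinal that occurs in them. The images under $h_\delta$ of the $n+1$ pairs not containing $\delta$ would be such pairs for $G_n$.

By (G2), no extension of $G_n$ to $[\omega_n]^{<\omega}$ has an $(n+1)$-grid. Now apply Lemma \ref{coloring} with $\kappa=2^\omega=\aleph_n$.
\end{proof}

\section{The proof of part (\ref{part3})}

By Lemma \ref{coloring}, it suffices to force that $2^\omega=\kappa$ and that some $G:[\kappa]^{<\omega}\to\omega$ has no $3$-grid. We first add a special kind of Kurepa tree at every regular uncountable $\mu<\kappa$, and then add $G$ with finite conditions. This two-step scheme has a precedent in Todor\v{c}evi\'c's work on countable colorings of $\omega_2\times\omega_2$ (see \cite[Section 9.3]{Todorcevic}). A related idea is Baumgartner's thinning of almost disjoint families \cite{Baumgartner}.

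\begin{definition}
Let $\mu<\kappa$ be regular and uncountable. A \emph{$\mu$-system on $\kappa$} is a pair of functions $\rho:[\kappa]^2\to\mu$ and $D:\mu\times\kappa\to[\mu]^{<\omega}$ such that
\[
\rho(\beta,\beta')\in D(\gamma,\beta)\mathbin{\triangle}D(\gamma,\beta')\qquad\text{whenever }\beta\neq\beta'\text{ and }\rho(\beta,\beta')<\gamma<\mu.
\]
\end{definition}

One should think of $\kappa$ branches through a tree of height $\mu$, with $\rho$ giving the level at which two branches split. At each level $\gamma$, every branch names finitely many earlier levels, and each splitting below $\gamma$ is named by one of the two branches involved.

\begin{definition}
Let $\vec F=\langle F_n:n<\omega\rangle$ be a sequence of functions from $\kappa^{<\omega}$ to $\omega$. Three injective sequences $\langle\alpha^k_j:j<\omega\rangle$ $(k<3)$ in $\kappa$ form a \emph{stable triple for $\vec F$} if, for every $n$ and every finite tuple $\bar p$ of entries of these sequences, the value
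\[
F_n\bigl(\bar p^\frown\langle\alpha^0_{j_0},\alpha^1_{j_1},\alpha^2_{j_2}\rangle\bigr)
\]
is the same for all sufficiently large $j_0,j_1,j_2$.
\end{definition}

\begin{lem}\label{nostable}
Let $\kappa$ be an uncountable cardinal, and suppose that there is a $\mu$-system on $\kappa$ for every regular uncountable $\mu<\kappa$. Then there is a sequence $\vec F$ that has no stable triple in any cofinality-preserving extension.
\end{lem}

\begin{proof}
Fix $\mu$-systems $(\rho_\mu,D_\mu)$. For each infinite ordinal $\mu<\kappa$ that is not a regular cardinal, fix a cofinal map $h_\mu:\cf(\mu)\to\mu$. For $\xi<\mu$ let $h^*_\mu(\xi)$ be the least $\iota$ with $h_\mu(\iota)\geq\xi$. Let $\mathfrak A$ be the structure on $\kappa$ with the constant $\omega$ and the functions
\[
\xi+1,\quad\cf(\mu),\quad h_\mu(\iota),\quad h^*_\mu(\xi),\quad\rho_\mu(\beta,\beta'),\quad|D_\mu(\gamma,\beta)|,\quad\delta_{\mu,i}(\gamma,\beta)\ \ (i<\omega).
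\]
Here $\delta_{\mu,i}(\gamma,\beta)$ is the $i$-th element of $D_\mu(\gamma,\beta)$, and undefined values are $0$. We treat $\mu$ as an argument, so the language is countable. For all terms $t,t'$ and each finite list of variables containing theirs, put into $\vec F$ the truth value of $t<t'$, and the function that equals $t$ when $t<\omega$ and $0$ otherwise. Extend these functions by $0$ to tuples of other lengths.

Suppose that $\langle\alpha^k_j:j<\omega\rangle$ $(k<3)$ is a stable triple in some cofinality-preserving extension. Let $M$ be the countable substructure of $\mathfrak A$ generated by its entries. An \emph{$M$-term} is a term with parameters from $M$. These parameters are themselves values of terms at entries of the triple, so we have the following.
\begin{itemize}
\item[(S)] Let $t$ and $t'$ be $M$-terms in $x_0,x_1,x_2$, evaluated at $(\alpha^0_{j_0},\alpha^1_{j_1},\alpha^2_{j_2})$. The truth value of $t<t'$ is constant for large $j_0,j_1,j_2$. If $t$ is finite for all large $j_0,j_1,j_2$, then it is constant for large $j_0,j_1,j_2$.
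\end{itemize}
Keeping $M$ fixed, thin out by diagonalization so that, for every $M$-term $t(x)$ and every $k<3$, the sequence $\langle t(\alpha^k_j):j<\omega\rangle$ is eventually constant or eventually strictly increasing. Property (S) is preserved.

Say that $k$ \emph{moves below $\mu$} if, for some $M$-term $t(x)$, the sequence $t(\alpha^k_j)$ is eventually strictly increasing and below $\mu$. Every $k$ moves below $\kappa$. Let $\mu$ be the least element of $M\cup\{\kappa\}$ below which some $k$ moves. By minimality, any witnessing sequence eventually exceeds each element of $M\cap\mu$. Its values also eventually lie in $M\cap\mu$. If two different $k$ moved below $\mu$, comparing their witnesses would therefore contradict (S). So exactly one does, say $k=0$ with witness $t$. In particular $\mu<\kappa$, so $\mu\in M$. Put $\gamma_j=t(\alpha^0_j)$.

By (S) we have $\mu>\omega$. Suppose that $\mu$ is not a regular cardinal. Then $\cf(\mu)\in M\cap\mu$, so by minimality $h^*_\mu(\gamma_j)$ has an eventual value $\iota$. The $\gamma_j$ are then eventually bounded by $h_\mu(\iota)\in M\cap\mu$, which is false. Hence $\mu$ is regular and uncountable. We drop it from the notation for $\rho$, $D$ and $\delta_i$. Fix a nonprincipal ultrafilter $\mathcal U$ on $\omega$.

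\begin{claim}\label{cofinal}
For $k\in\{1,2\}$ there is $i_k<\omega$ with the following property. For all $\xi\in M\cap\mu$ and $L<\omega$ there are $l\geq L$ and $\zeta\in M$ such that $\xi<\zeta<\mu$ and $\delta_{i_k}(\gamma_j,\alpha^k_l)=\zeta$ for $\mathcal U$-almost all $j$.
\end{claim}

\begin{proof}
By (S), there are $n$ and $L_0$ such that $|D(\gamma_j,\alpha^k_l)|=n$ for all $j,l\geq L_0$. Let $\xi\in M\cap\mu$ and $L\geq L_0$. The size of $D(\xi+1,\alpha^k_l)$ is eventually constant in $l$, by (S). So is its $i$-th element for each $i$, because $k$ does not move below $\mu$. Choose distinct $l,l'\geq L$ with $D(\xi+1,\alpha^k_l)=D(\xi+1,\alpha^k_{l'})$. By the definition of a $\mu$-system, $\zeta=\rho(\alpha^k_l,\alpha^k_{l'})$ is greater than $\xi$.

Since $\zeta\in M\cap\mu$, for all large $j$ we have $\zeta<\gamma_j<\mu$, and hence
\[
\zeta\in D(\gamma_j,\alpha^k_l)\cup D(\gamma_j,\alpha^k_{l'}).
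\]
Interchanging $l$ and $l'$ if necessary, we find $i<n$ with $\delta_i(\gamma_j,\alpha^k_l)=\zeta$ for $\mathcal U$-almost all $j$.

Thus for every $(\xi,L)$ some $i<n$ works. If each $i<n$ failed at some $(\xi_i,L_i)$, then all of them would fail at $(\max_i\xi_i,\max_iL_i)$. So one $i$ works for all $(\xi,L)$.
\end{proof}

Given $L$, apply Claim \ref{cofinal} for $k=1$, then for $k=2$, and then for $k=1$ again. Each time start above the value just obtained. Intersecting three members of $\mathcal U$, we find $j,l_1,l_2,l_1'\geq L$ with
\[
\delta_{i_1}(\gamma_j,\alpha^1_{l_1})<\delta_{i_2}(\gamma_j,\alpha^2_{l_2})<\delta_{i_1}(\gamma_j,\alpha^1_{l_1'}).
\]
So the truth value of $\delta_{i_1}(t(x_0),x_1)<\delta_{i_2}(t(x_0),x_2)$ is not eventually constant. This contradicts (S).
\end{proof}

A grid gives information about only two indices at a time, whereas stability allows arbitrarily many parameters. The next forcing closes this gap.

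\begin{lem}\label{ccc}
Let $\kappa$ be an infinite cardinal, and let $\vec F$ be a sequence of functions from $\kappa^{<\omega}$ to $\omega$. There is a ccc poset of size $\kappa$ that adds $\kappa$ distinct reals and a function $G:[\kappa]^{<\omega}\to\omega$ such that, in the extension, every $3$-grid for $G$ can be thinned out to a stable triple for $\vec F$.
\end{lem}

\begin{proof}
A condition consists of
\begin{itemize}
\item a finite set $s\subset\kappa$ and a number $m<\omega$;
\item a function $G$ from the one- and two-element subsets of $s$ to $\omega$;
\item for each $n<m$, a positive integer $K_n$ and a function $\pi_n:s\to K_n$.
\end{itemize}
Call a tuple from $s$ \emph{$n$-small} if it has length at most $n$ and $G\leq n$ on all one- and two-element sets of its entries. We require the following.
\begin{itemize}
\item[$(\dagger)$] If $n<m$, the tuples $\bar a$ and $\bar b$ are $n$-small, and $\pi_n\circ\bar a=\pi_n\circ\bar b$, then $F_i(\bar a)=F_i(\bar b)$ for all $i\leq n$.
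\end{itemize}
A stronger condition has larger $s$ and $m$, extends $G$ and the old $\pi_n$, and keeps the old $K_n$.

We can increase $m$ by one by taking $\pi_m$ injective. We can add a point $\alpha$ to $s$ by setting $\pi_n(\alpha)=0$ for $n<m$ and giving $G$ the value $m$ on all new sets. Indeed, no tuple containing $\alpha$ is then $n$-small for $n<m$. So the generic filter defines $G$ on all singletons and pairs, and it defines functions $\pi_n:\kappa\to K_n$ satisfying $(\dagger)$ for all $n$. Let $G$ be $0$ on all other finite sets. By density, the reals $\langle\pi_n(\alpha):n<\omega\rangle$ for $\alpha<\kappa$ are distinct.

Among uncountably many conditions, the $\Delta$-system lemma and counting give two, $p$ and $q$, with the same $m$ and the same $K_n$, together with a bijection $h:s_p\to s_q$ as follows. It fixes $s_p\cap s_q$ pointwise, and it preserves $G$, the $\pi_n$, and the values of $F_i$ for $i<m$ on tuples of length less than $m$. Take the union of $p$ and $q$, and give $G$ the value $m$ on the new pairs. For $n<m$, an $n$-small tuple lies entirely in $s_p$ or entirely in $s_q$. In the second case $h^{-1}$ carries it to an $n$-small tuple in $s_p$ with the same relevant values. So $(\dagger)$ for the union follows from $(\dagger)$ for $p$. Hence the poset is ccc.

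Let $\langle\alpha^k_j:k<3,\ j<\omega\rangle$ be a $3$-grid for $G$ in the extension. Each $\pi_n$ has finite range, so we can thin out to make $\pi_n(\alpha^k_j)$ eventually constant in $j$, for all $n$ and $k$. Fix $i<\omega$ and a finite tuple $\bar p$ of entries. By (G2), $G$ is bounded on the singletons of entries and on the pairs that meet two different sequences. By (G1), it is bounded on the pairs from one sequence that contain an entry of $\bar p$. So there is $n\geq i$ such that all the tuples $\bar p^\frown\langle\alpha^0_{j_0},\alpha^1_{j_1},\alpha^2_{j_2}\rangle$ are $n$-small. For large $j_0,j_1,j_2$ they have the same image under $\pi_n$, and hence the same value of $F_i$ by $(\dagger)$.
\end{proof}

It remains to add the systems. We use an Easton product of variants of the usual forcing for a Kurepa tree. As with the usual forcing for a square sequence, closure is replaced by strategic closure. A poset is \emph{$\mu$-strategically closed} if Even has a strategy for always being able to move in the following game. Two players build a decreasing sequence of length $\mu$. Even begins with the trivial condition and moves at all even stages, including limits, and Odd moves at the other stages.

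\begin{lem}\label{systems}
Assume $\mathrm{GCH}$ and let $\kappa$ be an uncountable cardinal. There is a cofinality-preserving poset that adds no $\omega$-sequences of ordinals and adds a $\mu$-system on $\kappa$ for every regular uncountable $\mu<\kappa$.
\end{lem}

\begin{proof}
Fix a regular uncountable $\mu<\kappa$. A condition in $\PP_\mu$ is a tuple $p=(\gamma,s,\rho,D)$ such that
\begin{itemize}
\item $\gamma<\mu$, $0\in s\subset\kappa$, $|s|<\mu$, and $\rho:[s]^2\to\gamma$;
\item $D(\delta,\beta)\in[\delta]^{<\omega}$ is defined for all $\delta\leq\gamma$ and $\beta\in s$;
\item for $\delta\leq\gamma$ and distinct $\beta,\beta'\in s$, we have $\min(D(\delta,\beta)\mathbin{\triangle}D(\delta,\beta'))=\rho(\beta,\beta')$ if $\rho(\beta,\beta')<\delta$, and $D(\delta,\beta)=D(\delta,\beta')$ otherwise.
\end{itemize}
Let $q\leq p$ if $\gamma_q\geq\gamma_p$, $s_q\supset s_p$, $\rho_q\supset\rho_p$, $D_q\supset D_p$, and for every $\beta\in s_q$ there is $\pi(\beta)\in s_p$ with $D_q(\gamma_p,\beta)=D_p(\gamma_p,\pi(\beta))$. The element $\pi(\beta)$ is unique, and it equals $\beta$ if $\beta\in s_p$. The relation is transitive, because equality of $D(\delta,\beta)$ and $D(\delta,\beta')$ persists when $\delta$ is decreased. The condition with $\gamma=0$ and $s=\{0\}$ is the trivial one.

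A map $E:s\to[\mu]^{<\omega}$ \emph{represents} $\rho$ if $\min(E(\beta)\mathbin{\triangle}E(\beta'))=\rho(\beta,\beta')$ for all distinct $\beta,\beta'\in s$. For example, $D_p(\gamma_p,\cdot)$ represents $\rho_p$.

We use the following construction of extensions. Suppose that $s_p\subset s'\in[\kappa]^{<\mu}$, that $\gamma_p<\gamma'<\mu$, and that $E:s'\to[\gamma']^{<\omega}$ is injective with $E\restriction s_p$ representing $\rho_p$. Suppose also that for each $\beta\in s'$ there is $\pi(\beta)\in s_p$ with $E(\beta)\cap\gamma_p=E(\pi(\beta))\cap\gamma_p$. Let $\rho'$ be the function that $E$ represents, and put
\[
D'(\delta,\beta)=\begin{cases}D_p(\delta,\pi(\beta))&\text{if }\delta\leq\gamma_p,\\ E(\beta)\cap\delta&\text{if }\gamma_p<\delta\leq\gamma'.\end{cases}
\]
For distinct $\beta,\beta'$ we have $\rho'(\beta,\beta')\geq\gamma_p$ if $\pi(\beta)=\pi(\beta')$, and $\rho'(\beta,\beta')=\rho_p(\pi(\beta),\pi(\beta'))$ otherwise. It follows that $(\gamma',s',\rho',D')$ is a condition below $p$. We call it the extension \emph{given by $E$}.

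Taking $E=D_p(\gamma_p,\cdot)$, we can make $\gamma$ as large as we wish. Setting in addition $E(\beta)=E(0)\cup\{\gamma_p\}$, we can add any new $\beta$ to $s$. So $\PP_\mu$ adds a $\mu$-system on $\kappa$.

\begin{claim}\label{twins}
Suppose that $\gamma_p=\gamma_q=\gamma$ and that $h:s_p\to s_q$ is a bijection that fixes $s_p\cap s_q$ pointwise and carries $\rho_p,D_p$ to $\rho_q,D_q$. Then $p$ and $q$ are compatible.
\end{claim}

\begin{proof}
Let $E(\beta)=D_p(\gamma,\beta)$ for $\beta\in s_p$, and let $E(h(\beta))=D_p(\gamma,\beta)\cup\{\gamma\}$ for $\beta\in s_p\setminus s_q$. Then $E\restriction s_p$ represents $\rho_p$ and $E\restriction s_q$ represents $\rho_q$. With $\gamma'=\gamma+1$, the extensions of $p$ and of $q$ given by $E$ coincide.
\end{proof}

\begin{claim}\label{strategic}
$\PP_\mu$ is $\mu$-strategically closed.
\end{claim}

\begin{proof}
Even plays conditions $p_\nu=(\gamma_\nu,s_\nu,\rho_\nu,D_\nu)$ with $\gamma_\nu$ strictly increasing. She also keeps maps $E_\nu:s_\nu\to[\gamma_\nu]^{<\omega}$ that represent $\rho_\nu$ and increase under inclusion. She begins with $E_0(0)=\emptyset$.

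Suppose that Odd answers $p_\nu$ with $q$, and let $\pi:s_q\to s_\nu$ witness $q\leq p_\nu$. For $\beta\in s_q$ put
\[
E(\beta)=E_\nu(\pi(\beta))\cup\bigl(D_q(\gamma_q,\beta)\mathbin{\triangle}D_q(\gamma_q,\pi(\beta))\bigr).
\]
The second set in this union is empty if $\beta\in s_\nu$. Otherwise its minimum is $\rho_q(\beta,\pi(\beta))\geq\gamma_\nu$. So $E$ extends $E_\nu$, and $E(\beta)\cap\gamma_\nu=E_\nu(\pi(\beta))$.

We check that $E$ represents $\rho_q$. If $\pi(\beta)=\pi(\beta')$, then
\[
E(\beta)\mathbin{\triangle}E(\beta')=D_q(\gamma_q,\beta)\mathbin{\triangle}D_q(\gamma_q,\beta'),
\]
as required. If $\pi(\beta)\neq\pi(\beta')$, then $\min(E(\beta)\mathbin{\triangle}E(\beta'))=\rho_\nu(\pi(\beta),\pi(\beta'))$. This equals $\rho_q(\beta,\beta')$, since both are the minimum of $D_q(\gamma_\nu,\beta)\mathbin{\triangle}D_q(\gamma_\nu,\beta')$. Even plays the extension of $q$ given by $E$ with $\gamma'=\gamma_q+1$, and she sets $E_{\nu+2}=E$.

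At a limit stage $\nu<\mu$, she takes $\gamma_\nu$, $s_\nu$, $\rho_\nu$, $E_\nu$ and the part of $D_\nu$ below $\gamma_\nu$ to be the unions of the earlier ones. She puts $D_\nu(\gamma_\nu,\beta)=E_\nu(\beta)$. Since $\mu$ is regular and $E_\nu$ represents $\rho_\nu$, this is a condition, and it lies below all earlier moves.
\end{proof}

Let $\PP$ be the Easton support product of the $\PP_\mu$ over all regular uncountable $\mu<\kappa$. It adds all the required systems. For a regular $\lambda$, write $\PP=\PP_{\leq\lambda}\times\PP_{>\lambda}$.

The factor $\PP_{>\lambda}$ is $\lambda^+$-strategically closed. Even uses Claim \ref{strategic} on each coordinate from the moment that it becomes nontrivial. This is legal because a union of at most $\lambda$ Easton sets of cardinals above $\lambda$ is an Easton set. Taking $\lambda=\omega$, we see that $\PP$ adds no $\omega$-sequences of ordinals.

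The factor $\PP_{\leq\lambda}$ is $\lambda^+$-cc. It is trivial for $\lambda=\omega$. For $\lambda>\omega$, a condition has fewer than $\lambda$ nontrivial coordinates, and the union of its sets $s$ has size less than $\lambda$. Since $\lambda^{<\lambda}=\lambda$, the $\Delta$-system lemma and counting show that any $\lambda^+$ conditions include two with the same support to which Claim \ref{twins} applies in each coordinate.

Easton's argument now shows that every $\lambda$-sequence of ordinals added by $\PP$ is added by $\PP_{\leq\lambda}$. We recall it, since we have only strategic closure. Given a name $\dot g$ for such a sequence, run the game in $\PP_{>\lambda}$ below any prescribed condition, with Even following her strategy. For each $\xi<\lambda$ in turn, Odd builds a maximal antichain in $\PP_{\leq\lambda}$, one element per move, so that this element together with his current move decides $\dot g(\xi)$. By the chain condition and the regularity of $\lambda^+$, he finishes in fewer than $\lambda^+$ moves. Even's next move forces $\dot g$ to lie in the extension by $\PP_{\leq\lambda}$.

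Finally, suppose that a regular cardinal $\nu$ acquired cofinality $\lambda<\nu$. Then $\lambda$ is regular in $V$, and a cofinal map from $\lambda$ to $\nu$ would be added by the $\lambda^+$-cc poset $\PP_{\leq\lambda}$. This is impossible, so $\PP$ preserves cofinalities.
\end{proof}

\begin{proof}[Proof of part (\ref{part3})]
Let $V_1$ be the extension given by Lemma \ref{systems}. By $\mathrm{GCH}$ and $\cf(\kappa)>\omega$ we have $\kappa^\omega=\kappa$ in $V$, and hence in $V_1$. In $V_1$, take $\vec F$ from Lemma \ref{nostable}, and force with the poset of Lemma \ref{ccc} to obtain $V_2$. This poset is ccc, has size $\kappa$, and adds $\kappa$ distinct reals. So $V_2$ has the same cofinalities as $V$ and satisfies $2^\omega=\kappa$.

In $V_2$ there is no stable triple for $\vec F$, so the generic function $G$ has no $3$-grid. Lemma \ref{coloring} with $d=3$ gives a bad coloring of $\Q(\kappa)\cong\R$ with $54\cdot4=216$ colors.
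\end{proof}

\end{document}
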